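\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\w{\mathfrak{w}}
\def\II{\mathrm{II}}

\begin{document}

\title{Solvability and an Effective Nullstellensatz for Stochastic Differential-Algebraic Systems of Arbitrary Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a stochastic differential-algebraic system
$dX=f(X,U)\,dt+\sum_j\sigma_j(X,U)\,dW^j$, $g(X,U)=0$,
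has a local solution. The data are polynomial or, more generally, definable in an o-minimal structure. No index or rank condition is imposed, and $U$ is only required to be progressively measurable.
We construct finitely many manifolds such that a strong solution starts at each of their points and every weak solution stays in the closure of their union.
For polynomials of degree at most $d$ in $N$ variables, we show that a solution exists if and only if the equations obtained by at most $L=(2Nd)^{32N^4}$ formal stochastic differentiations have a common real zero. This bound does not depend on the number of Brownian motions, and it cannot be lowered below $d^N$.
Solvability is therefore decidable, whereas solvability from a prescribed point is not.
\end{abstract}

\section{Introduction}

In 1998, O. Schein and G. Denk \cite{SD} modelled noise in electronic circuits by stochastic differential equations coupled with algebraic constraints. In semiexplicit form, such a \emph{stochastic differential-algebraic equation} (SDAE) reads
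\begin{equation}\label{sys}
dX=f(X,U)\,dt+\sum_{j=1}^k\sigma_j(X,U)\,dW^j,\qquad g(X,U)=0,
\end{equation}
where $W$ is a Brownian motion, $X$ takes values in $\R^n$ and $U$ in $\R^m$. The same equations describe a controlled diffusion that must obey a constraint exactly. It\^o's formula turns the constraint into further, hidden constraints, and these may contradict each other. So the first problem about (\ref{sys}) is to tell whether it has any solution.

R. Winkler \cite{Win} proved existence and uniqueness in 2003 for systems of index one, in which the constraint can be solved for $U$; see \cite{STT} for a recent extension. A. Alabert and M. Ferrante \cite{AF} treated higher index for linear systems with constant coefficients, using generalized processes. For nonlinear systems, S. Suthar and S. Raha \cite{SR1,SR2} gave a sufficient condition and a different necessary one, and found systems of high index without solutions. Stochastic viability theory \cite{AD,BPQR} decides, under continuity and convexity hypotheses, whether a given set can be respected from \emph{all} of its points. In a system of high index the set with this property is what has to be found. To our knowledge, no necessary and sufficient condition for the solvability of (\ref{sys}) was known, even for polynomial data.

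Without noise the picture is much more complete. Under constant rank hypotheses, a differential-algebraic system reduces to a vector field on a manifold \cite{RR}. For polynomial systems, consistency is governed by the differential Nullstellensatz. O. Golubitsky et al.\ \cite{GKOS} bounded the number of differentiations it requires, and doubly exponential bounds were proved by L. D'Alfonso, G. Jeronimo and P. Solern\'o \cite{DJS} and by A. Ovchinnikov, G. Pogudin and T. Vo \cite{OPV}. These bounds concern complex solutions having derivatives of all orders. A solution of (\ref{sys}) is real, its component $U$ need not be a semimartingale, and differentiation involves $k+1$ operators which do not commute and one of which has order two.

\bigskip

Here we solve the problem for all data definable in an o-minimal structure. This covers, for instance, systems built from polynomials, exponentials and inequalities. For polynomial data the answer, contained in Theorems \ref{structure} and \ref{nss}, is as follows.

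\begin{maintheorem}
Let $f,\sigma_1,\dots,\sigma_k,g$ be real polynomial maps of degree at most $d$ in $N=n+m$ variables, with $n,d\ge1$. The following are equivalent.
\begin{enumerate}
\item System (\ref{sys}) has a local weak solution with $U$ progressively measurable.
\item There are a nonempty submanifold $M\subset\R^n$ and a $C^1$ map $\varphi:M\to\R^m$ such that a local strong solution with $X\in M$ and $U=\varphi(X)$ starts at every point of $M$.
\item The equations (\ref{sys}) and their formal stochastic derivatives of order at most $L=(2Nd)^{32N^4}$ have a common real zero.
\end{enumerate}
\end{maintheorem}

In particular, solvability can be decided by an algorithm, and an unsolvable system has an algebraic certificate of singly exponential order. We also compute the closure of the set of consistent initial values. The set itself cannot be computed (Proposition \ref{undec}). All our results are local in time.

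The geometric part of the proof alternates tangency conditions and projections, lowering the dimension each time, as is done for deterministic systems in \cite{RR,DJS}. It works path by path and never differentiates $U$. In the algebraic part, a zero of the differentiated equations defines a valuation, and we build a chain of prime ideals of large value. Passing to radicals at the cost of a Noether exponent is a technique of \cite{DJS}. The comparison of ideals generated in two different degrees comes from zero estimates in transcendence theory \cite{Nes,Phi}, and the alternative between Hensel's lemma and the singular locus is Greenberg's \cite{Gre}. The bound is singly exponential because each prime of the chain is cut by a polynomial whose degree does not depend on that prime (Proposition \ref{cut}). For the qualitative algebra of ordered differential fields and of noncommuting derivations, see \cite{Sin,MS}.

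Section \ref{prelim} collects the tools. Section \ref{smooth} deals with a smooth constraint, and Section \ref{main} with an arbitrary one. The effective Nullstellensatz is proved in Section \ref{effective}. Section \ref{general} treats implicit systems and prescribed initial values.

\section{Preliminaries}\label{prelim}

\subsection{Tools from real and effective algebraic geometry}

We fix an o-minimal expansion of the real field, to which the word \emph{definable} refers. The reader may think of semialgebraic sets and maps. The empty set has dimension $-1$. The next facts can be found in \cite{vdD} and, in the semialgebraic case, in \cite{BCR}.

\begin{proposition}\label{tame}
Let $B\subset\R^n$ be definable, with $\dim B\le i$.
\begin{enumerate}
\item[(a)] We have $\dim\overline B=\dim B$. The points of $B$ near which $B$ is not an $i$-dimensional $C^2$ submanifold form a definable set of dimension less than $i$.
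\item[(b)] If $B$ is the projection of a definable set $S\subset\R^n\times\R^m$, then $S$ contains the graph of a definable map on $B$.
\item[(c)] Suppose that $B$ lies in a definable $i$-dimensional $C^2$ submanifold $\Gamma$, and let $\psi$ be a definable map on $B$. Outside a definable set of dimension less than $i$, every point of $B$ is interior to $B$ in $\Gamma$ and $\psi$ is $C^1$ near it.
\end{enumerate}
In the semialgebraic case, $C^1$ and $C^2$ may be replaced by $C^\infty$.
\end{proposition}

Let $z=(z_1,\dots,z_N)$. For $F\subset\R[z]$ we write $V(F)$ for the zero set in $\C^N$. The degree of an algebraic set is the sum of the degrees of its irreducible components. A prime ideal $\p\subset\R[z]$ is \emph{real} if it contains every polynomial that vanishes on $V(\p)\cap\R^N$. A prime of height $c$ is real if it has a real zero at which $c$ of its elements have independent differentials \cite[\S3.3]{BCR}.

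\begin{proposition}[\cite{Kol,Hei}]\label{algebra}
Let $F\subset\R[z]$ consist of polynomials of degree at most $D$, with $D\ge3$, and let $\p\subset\R[z]$ be prime.
\begin{enumerate}
\item[(a)] If $P\in\R[z]$ vanishes on $V(F)$, then $P^{D^N}\in(F)$.
\item[(b)] $V(\p)$ is the zero set of elements of $\p$ of degree at most $\deg V(\p)$.
\item[(c)] We have $\deg V(F)\le D^N$, and $\deg V(\p,h)\le D\deg V(\p)$ if $\deg h\le D$.
\end{enumerate}
\end{proposition}

Part (b) is usually stated over $\C$. The real version follows by taking real and imaginary parts, because $V(\p)$ is invariant under conjugation.

At a general point of a component, much smaller degrees suffice. The argument is a standard use of vanishing theorems, of the kind introduced in \cite{EV}.

\begin{proposition}\label{lowdegree}
Let $\w$ be a minimal prime, of height $c\ge1$, of an ideal of $\R[z]$ generated in degree at most $e$. There are $P_1,\dots,P_c\in\w$ of degree at most $Ne$ whose Jacobian matrix has rank $c$ modulo $\w$.
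\end{proposition}

\begin{proof}
Homogenize the generators to degree $e$, and let $\mathfrak a$ be the ideal sheaf they generate on $\mathbb P^N_\C$. Near a general point of $V(\w)$, the zero set of $\mathfrak a$ is the smooth variety $V(\w)$. Let $t\le c$ be the log canonical threshold of $\mathfrak a$ at such a point; conjugate components give the same value. Let $\mathcal J=\mathcal J(\mathfrak a^t)$ be the multiplier ideal.

On a log resolution, $\mathcal J$ is defined by vanishing to order $\lfloor ta_G\rfloor-k_G$ along divisors $G$, where $a_G$ is the order of $\mathfrak a$ and $k_G$ the discrepancy. Near a general point of $V(\w)$ only divisors dominating a component of $V(\w)$ matter. For these the required orders are at most $1$, with equality for at least one over each component. Hence $\mathcal J$ is the reduced ideal of $V(\w)$ there.

By Nadel's theorem \cite[Corollary 9.4.15]{Laz}, $H^i(\mathbb P^N,\mathcal J(\ell-N-1))=0$ for $i>0$ and $\ell>te$. So $H^i(\mathbb P^N,\mathcal J(Ne-i))=0$ for all $i>0$, and $\mathcal J(Ne)$ is globally generated by Mumford's regularity theorem \cite[Theorem 1.8.3]{Laz}. Its sections are polynomials of degree at most $Ne$ that vanish on $V(\w)$ and whose differentials have rank $c$ at a general point. Choose the $P_l$ among their real and imaginary parts.
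\end{proof}

\subsection{Basic notions from stochastic calculus}

We allow the constraint to be any definable set $S\subset\R^n\times\R^m$, and $f,\sigma_j:\R^{n+m}\to\R^n$ to be any definable maps:
\begin{equation}\label{sysS}
dX=f(X,U)\,dt+\sum_{j=1}^k\sigma_j(X,U)\,dW^j,\qquad (X,U)\in S.
\end{equation}

\begin{definition}
A \emph{solution} of (\ref{sysS}) consists of a filtered probability space satisfying the usual conditions, a $k$-dimensional Brownian motion $W$ for its filtration, a bounded stopping time $\theta>0$, a continuous adapted process $X$ and a progressively measurable process $U$. Almost surely, we require that $(X_t,U_t)\in S$ for almost all $t<\theta$, that $|f(X,U)|+\sum_j|\sigma_j(X,U)|^2$ be integrable on $[0,\theta]$, and that the It\^o equation hold on $[0,\theta]$.

We speak of a \emph{strong} solution if $X$, $U$ and $\theta$ can be defined on the completed filtration of any given $W$. A point $x_0$ is \emph{consistent} if there is a solution with $X_0=x_0$.
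\end{definition}

For a $C^2$ function $\phi$ of $x$, or of $(x,u)$, put
\[
\cL_j\phi=\phi_x\,\sigma_j\quad(1\le j\le k),\qquad
\cL_0\phi=\phi_x\,f+\frac12\sum_{j=1}^k\phi_{xx}[\sigma_j,\sigma_j].
\]
These are functions of $(x,u)$. No derivative in $u$ is taken.

Let $X$ be a continuous semimartingale on $[0,\theta]$. Let $b_t$ and $a_t$ be the densities, with respect to $dt$, of the absolutely continuous parts of its finite variation component and of its quadratic variation matrix. We call $X$ \emph{compatible} with (\ref{sysS}) if almost surely, for almost all $t<\theta$, there is a $u$ with
\begin{equation}\label{compat}
(X_t,u)\in S,\qquad b_t=f(X_t,u),\qquad a_t=\sum_j\sigma_j(X_t,u)\,\sigma_j(X_t,u)^{\mathsf T}.
\end{equation}
Every solution is compatible, with $u=U_t$.

\subsection{Formal stochastic derivatives}\label{formal}

Let $z=(x,u)$. Let $\cR$ be the polynomial ring over $\R$ in the variables $z_{l,w}$, where $1\le l\le N$ and $w$ is a word in the letters $0,\dots,k$. The empty word gives $z_l$ itself. Define derivations of $\cR$ by $D_jz_{l,w}=z_{l,jw}$. They do not commute. Put $D_w=D_{j_1}\cdots D_{j_s}$ for $w=j_1\cdots j_s$, and
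\[
\Lambda=D_0+\frac12\sum_{j=1}^kD_j^2 .
\]
For $P\in\R[z]$ we have
\begin{equation}\label{ito}
D_jP=P_z\,D_jz,\qquad \Lambda P=P_z\,\Lambda z+\frac12\sum_{j=1}^kP_{zz}[D_jz,D_jz].
\end{equation}
This is It\^o's formula, if one reads $\Lambda P$ and $D_jP$ as the coefficients of $dt$ and $dW^j$ in $dP$.

To a polynomial system (\ref{sys}) we attach the set $\Sigma\subset\cR$ of components of
\[
\Lambda x-f,\qquad D_jx-\sigma_j\quad(1\le j\le k),\qquad g .
\]
Its \emph{formal stochastic derivatives of order at most $L$} form the finite set $\Sigma^{[L]}=\{D_wP: P\in\Sigma,\ |w|\le L\}$.

\section{The case of a smooth constraint}\label{smooth}

\subsection{A first example}

Let $\psi$ be a polynomial in one variable and $c\in\R$, and consider
\[
dX_1=dW,\qquad dX_2=c\,dt+U\,dW,\qquad X_2=\psi(X_1).
\]
It\^o's formula gives the hidden constraints $U=\psi'(X_1)$ and $\psi''(X_1)=2c$. If $\psi''$ is identically $2c$, the first one defines a solution from every point of the curve. Otherwise the second one confines $X_1$ to a finite set, which contradicts $dX_1=dW$.

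If $W$ is replaced by a smooth signal $\omega$ with $\dot\omega\ne0$, the system can always be solved, with $u=\psi'(x_1)-c/\dot\omega$. So deterministic criteria applied to such signals give the wrong answer.

\subsection{Tangency to a submanifold}

Let $\Gamma\subset\R^n$ be a $C^2$ submanifold with second fundamental form $\II$. For $x\in\Gamma$, we say that $(x,u)$ is \emph{tangent to $\Gamma$} if
\[
\sigma_j(x,u)\in T_x\Gamma\quad(1\le j\le k),\qquad
f(x,u)-\frac12\sum_j\II_x\big(\sigma_j(x,u),\sigma_j(x,u)\big)\in T_x\Gamma .
\]
These are the classical invariance conditions for a diffusion (see, e.g., \cite{Fil}).

Let $\phi$ be a $C^2$ submersion that defines $\Gamma$ near $x$. Then $T_x\Gamma=\ker\phi_x$, and $\phi_{xx}[\xi,\xi]=-\phi_x\II_x(\xi,\xi)$ for $\xi\in T_x\Gamma$. Hence
\begin{equation}\label{tangent}
(x,u)\text{ is tangent to }\Gamma\iff \cL_j\phi(x,u)=0\text{ for }j=0,\dots,k.
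\end{equation}

A \emph{feedback} on $\Gamma$ is a $C^1$ map $\varphi:\Gamma\to\R^m$ such that $(x,\varphi(x))$ lies in $S$ and is tangent to $\Gamma$ for all $x\in\Gamma$, and such that $f(x,\varphi(x))$ and the $\sigma_j(x,\varphi(x))$ are $C^1$ on $\Gamma$.

\begin{proposition}\label{exist}
If $\varphi$ is a feedback on $\Gamma$, then a strong solution with $X\in\Gamma$ and $U=\varphi(X)$ starts at every $x_0\in\Gamma$. It is pathwise unique, among solutions with these two properties, until it leaves a neighbourhood of $x_0$.
\end{proposition}

\begin{proof}
After a permutation of the coordinates, $\Gamma$ is a graph $x''=\psi(x')$ near $x_0$. Substitute $x''=\psi(x')$ and $u=\varphi(x)$ in the equations for $X'$. This gives a stochastic differential equation with $C^1$ coefficients, which has a unique strong solution up to the exit time from a small ball. Let $\theta$ be the minimum of that time and $1$, and put $X''=\psi(X')$. It\^o's formula and (\ref{tangent}), applied to $\phi=x''-\psi(x')$, give the equations for $X''$.
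\end{proof}

The converse holds path by path.

\begin{lemma}\label{necessary}
Let $X$ be compatible with (\ref{sysS}). Almost surely, the following holds for every open interval $I\subset(0,\theta)$ during which $X$ stays in $\Gamma$: for almost all $t\in I$ and every $u$ satisfying (\ref{compat}), the pair $(X_t,u)$ is tangent to $\Gamma$.
\end{lemma}

\begin{proof}
Cover $\Gamma$ by countably many open sets $O$, in each of which $\Gamma$ is defined by a submersion that extends to a $C^2$ map on $\R^n$. Let $\phi$ be a component of such a map and let $t_1<t_2$ be rational. By countability, it suffices to argue on the event that $t_2<\theta$ and $X$ stays in $\Gamma\cap O$ during $[t_1,t_2]$.

On this event the semimartingale $\phi(X)$ vanishes on $[t_1,t_2]$. Its quadratic variation is a limit in probability of sums of squared increments, so it is almost surely constant there. A continuous local martingale is almost surely constant on every interval on which its quadratic variation is \cite[Proposition IV.1.13]{RY}. Therefore the finite variation part of $\phi(X)$ is constant on $[t_1,t_2]$ as well.

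Taking densities with respect to $dt$ in It\^o's formula, we obtain
\[
\phi_x\,a_t\,\phi_x^{\mathsf T}=0,\qquad \phi_x\,b_t+\tfrac12\operatorname{tr}(\phi_{xx}a_t)=0
\]
for almost all $t\in[t_1,t_2]$. By (\ref{compat}), these equations say that $\sum_{j\ge1}(\cL_j\phi)^2=0$ and $\cL_0\phi=0$ at $(X_t,u)$.
\end{proof}

\section{The main case: arbitrary constraints}\label{main}

We now assume only that the data of (\ref{sysS}) are definable. The goal of this section is the following result.

\begin{theorem}\label{structure}
There are definable $C^2$ submanifolds $M_0,\dots,M_n$ of $\R^n$, with $M_i$ empty or of dimension $i$, each carrying a definable feedback $\varphi_i$, whose union $M$ has these properties.
\begin{enumerate}
\item A strong solution starts at every point of $M$.
\item Let $X$ be a solution or, more generally, a compatible semimartingale. Almost surely, $X_t\in\overline M$ for all $t\in[0,\theta]$, and $X_t\in M$ for all $t$ in a dense open subset of $[0,\theta]$.
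\end{enumerate}
Thus (\ref{sysS}) has a solution if and only if $M\neq\emptyset$, and the set of consistent points lies between $M$ and $\overline M$. If the data are semialgebraic and defined over $\mathbb Q$, then the $M_i$ and $\varphi_i$ can be computed.
\end{theorem}

\subsection{Lowering the dimension}

\begin{definition}\label{chain}
Put $Y_n=\R^n$. Given a closed definable set $Y_i$ of dimension at most $i$, where $i\ge0$, define the following objects.
\begin{itemize}
\item $\Gamma_i$ is the set of points of $Y_i$ near which $Y_i$ is an $i$-dimensional $C^2$ submanifold.
\item $S_i$ is the set of $(x,u)\in S$ with $x\in\Gamma_i$ that are tangent to $\Gamma_i$, and $B_i$ is its projection to $\R^n$.
\item $\varphi_i:B_i\to\R^m$ is a definable map whose graph lies in $S_i$.
\item $M_i$ is the set of points interior to $B_i$ in $\Gamma_i$ near which $\varphi_i$, $f(\cdot,\varphi_i)$ and all the $\sigma_j(\cdot,\varphi_i)$ are $C^1$.
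\item $Y_{i-1}$ is the closure of $(Y_i\setminus\Gamma_i)\cup(B_i\setminus M_i)$.
\end{itemize}
\end{definition}

All these sets are definable. Indeed, being locally the graph of a $C^2$ map over a coordinate subspace is a first-order condition, and tangency is expressed by the first two derivatives of that map.

By Proposition \ref{tame} we have $\dim Y_{i-1}\le i-1$. So the construction continues until it reaches $Y_{-1}=\emptyset$. The sets $M_i\subset\Gamma_i$ are open in $Y_i$, and $\varphi_i$ is a feedback on $M_i$.

\begin{lemma}\label{descent}
Let $X$ be compatible with (\ref{sysS}). Almost surely, for every $-1\le i\le n$ and every open interval $I\subset(0,\theta)$: if $X$ avoids $M_{i+1}\cup\dots\cup M_n$ during $I$, then $X$ stays in $Y_i$ during $I$.
\end{lemma}

\begin{proof}
Fix a path for which the conclusion of Lemma \ref{necessary} holds for $\Gamma_0,\dots,\Gamma_n$. The assertion is trivial for $i=n$. Assume it for some $i\ge0$, and suppose that $X$ avoids $M_i\cup\dots\cup M_n$ during $I$.

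Then $X$ stays in $Y_i$, so the set of $t\in I$ with $X_t\in\Gamma_i$ is open. For almost all these $t$, Lemma \ref{necessary} gives $X_t\in B_i$, and hence $X_t\in B_i\setminus M_i$. At the other times of $I$ we have $X_t\in Y_i\setminus\Gamma_i$. Thus $X_t\in Y_{i-1}$ for almost all $t\in I$. Since $X$ is continuous and $Y_{i-1}$ is closed, this holds for all $t\in I$.
\end{proof}

\subsection{Recovering the solutions}

\begin{proof}[Proof of Theorem \ref{structure}]
The first property is Proposition \ref{exist}.

For the second, let $I\subset(0,\theta)$ be a nonempty open interval. As $Y_{-1}$ is empty, Lemma \ref{descent} shows that $X$ meets $M$ during $I$. Let $i$ be the largest index such that it meets $M_i$. By the same lemma $X$ stays in $Y_i$ during $I$. Since $M_i$ is open in $Y_i$, the path lies in $M_i$ during a subinterval of $I$. This gives the dense open set of times, and continuity gives $X_t\in\overline M$ on $[0,\theta]$.

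In the semialgebraic case every object of Definition \ref{chain} is given by an explicit first-order formula; for $\varphi_i$, use a cylindrical decomposition of $S_i$. Quantifier elimination then computes them.
\end{proof}

On a dense set of initial values the construction describes all the solutions. It reduces the system to a controlled equation on a manifold, with no hidden constraint left.

\begin{corollary}\label{reduction}
Call $x_0$ \emph{regular} if, for some $i$, it lies in $M_i$ but not in the closure of $M_{i+1}\cup\dots\cup M_n$. Regular points are dense in $\overline M$. A regular point $x_0$ has a neighbourhood $O$ such that every solution starting at $x_0$ stays in $M_i$, and satisfies $(X_t,U_t)\in S_i$ for almost all $t$, until it leaves $O$. If $S_i$ has just one point over each point of $M_i$ near $x_0$, then the solution starting at $x_0$ is locally pathwise unique.
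\end{corollary}

\begin{proof}
Descending induction on $i$ shows that $M_i$ lies in the closure of the set of regular points. Choose $O$ disjoint from $M_{i+1}\cup\dots\cup M_n$ and such that $O\cap Y_i\subset M_i$. Then apply Lemmas \ref{descent} and \ref{necessary}. Under the last hypothesis $U=\varphi_i(X)$ almost everywhere, and Proposition \ref{exist} applies.
\end{proof}

\section{The effective Nullstellensatz}\label{effective}

In this section $f$, $\sigma_j$ and $g$ are real polynomial maps of degree at most $d$, with $n,d\ge1$, and $S=\{g=0\}$. We call a prime ideal $\p\subset\R[x,u]$ \emph{stable} if
\[
\cL_j(\p\cap\R[x])\subset\p\qquad\text{for } j=0,\dots,k .
\]

\begin{theorem}\label{nss}
Let $N=n+m$ and $L=(2Nd)^{32N^4}$. The following are equivalent.
\begin{enumerate}
\item[(a)] System (\ref{sys}) has a solution.
\item[(b)] The components of $g$ lie in a real stable prime ideal.
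\item[(c)] The polynomials of $\Sigma^{[L]}$ have a common real zero.
\end{enumerate}
\end{theorem}

The main work is the implication from (c) to (b). In the next two subsections we assume (c), and fix an $\R$-algebra homomorphism $\alpha:\cR\to\R$ that vanishes on $\Sigma^{[L]}$.

\subsection{The valuation attached to a real zero}

For $P\in\cR$ put
\[
\nu(P)=\min\{|w|:\alpha(D_wP)\ne0\}\in\mathbb N\cup\{\infty\}.
\]
For a subset of $\cR$, let $\nu$ be the minimum over its elements. By definition,
\begin{equation}\label{orders}
\nu(\Sigma)>L,\qquad \nu(D_jP)\ge\nu(P)-1,\qquad \nu(\Lambda P)\ge\nu(P)-2 .
\end{equation}

Let $\mathrm{Sh}$ be the real vector space spanned by the words, with the shuffle product. By Radford's theorem \cite{Rad} it is a polynomial ring over $\R$, so its fraction field $\kappa$ is formally real. Consider the generating series (compare \cite{Fli})
\[
\tau:\cR\to\kappa[[\epsilon]],\qquad \tau(P)=\sum_w\alpha(D_wP)\,w\,\epsilon^{|w|}.
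\]
Leibniz's rule expresses $D_w(PQ)$ as the sum of $D_{w'}P\,D_{w''}Q$ over all splittings of $w$ into two complementary subwords. Hence $\tau$ is an $\R$-algebra homomorphism. Since $\nu(P)$ is the order of $\tau(P)$ in $\epsilon$, we get
\[
\nu(PQ)=\nu(P)+\nu(Q),\qquad \nu(P+Q)\ge\min\{\nu(P),\nu(Q)\}.
\]

\begin{lemma}\label{radical}
Let $F\subset\R[z]$ consist of polynomials of degree at most $D$, with $D\ge3$, and suppose that $\nu(F)\ge T>0$. Then $V(F)\ne\emptyset$, and $\nu(P)\ge T/D^N$ for every $P\in\R[z]$ vanishing on $V(F)$. If $(F)$ has at most $\delta$ minimal primes, then one of them has value at least $T/(\delta D^N)$.
\end{lemma}

\begin{proof}
Every element of $(F)$ has value at least $T$, whereas $\nu(1)=0$. The second assertion follows from Proposition \ref{algebra}(a). For the third, pick an element of least value in each minimal prime and apply the second assertion to their product.
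\end{proof}

\subsection{New equations of bounded degree}

Put
\[
C=4N^2,\qquad E=C^{N+1}d .
\]
The next two lemmas show that a prime of large value yields a new polynomial of large value, unless it is both stable and real.

\begin{lemma}\label{unstable}
Let $\w$ be a minimal prime of an ideal generated in degree at most $e$, where $e\ge d$. Suppose that $\nu(\w)\ge T$, with $4\le T\le L$. If $\w$ is not stable, there is $h\in\R[z]\setminus\w$ with $\deg h\le Ce$ and $\nu(h)\ge T/2$.
\end{lemma}

\begin{proof}
The zero ideal is stable, so $\w$ has height $c\ge1$. Let $P=(P_1,\dots,P_c)$ be given by Proposition \ref{lowdegree}, and let $\cF$ be the fraction field of $\R[z]/\w$. Over $\cF$, the $dP_l$ span the differentials of all elements of $\w$. Hence a pair $(\xi,\eta)\in\cF^n\times\cF^m$ equals $(\partial x,\partial u)$ for some $\R$-derivation $\partial$ of $\cF$ exactly when $P_x\xi+P_u\eta=0$.

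Let $\rho$ be the rank of $P_u$ over $\cF$, and let $J\notin\w$ be a $\rho\times\rho$ minor of $P_u$, with $J=1$ if $\rho=0$. By Cramer's rule, the left kernel of $P_u$ over $\cF$ has a basis $\lambda_1,\dots,\lambda_{c-\rho}$ whose entries are zero or, up to sign, $\rho\times\rho$ minors of $P_u$. Put $Q_l=\lambda_l\cdot P\in\w$. As $\rho\le m<N$, we have $\deg Q_l\le N^2e$.

Modulo $\w$ we have $(Q_l)_x=\lambda_lP_x$ and $(Q_l)_u=\lambda_lP_u=0$. So the entries of $(Q_l)_u$ lie in $\w$, and
\begin{equation}\label{derivation}
\xi=\partial x\text{ for some $\R$-derivation $\partial$ of $\cF$}\iff (Q_l)_x\,\xi=0\text{ for all }l .
\end{equation}

Let $\equiv$ denote congruence modulo the ideal of elements of $\cR$ of value at least $T-2$. By (\ref{orders}), this ideal contains $\Sigma$, $\w$, $D_j\w$ and $\Lambda\w$. Since $T-2\ge T/2$, it is enough to find $h\notin\w$ of degree at most $Ce$ with $h\equiv0$. Below, $Q$ stands for any of the $Q_l$.

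\emph{The noise terms.} For $j\ge1$, formula (\ref{ito}) gives
\[
0\equiv D_jQ=Q_x\,D_jx+Q_u\,D_ju\equiv\cL_jQ .
\]
The polynomial $\cL_jQ$ has degree at most $N^2e+d\le Ce$. If one of these polynomials is not in $\w$, we are done.

Otherwise, by (\ref{derivation}), there are derivations $\partial_1,\dots,\partial_k$ of $\cF$ with $\partial_jx=\sigma_j$. By Cramer's rule we may take $\partial_ju=v_j/J$, where $v_j\in\R[z]^m$ has degree at most $\rho Ne+d\le N^2e$.

\emph{The drift term.} Put $\beta_j=Q_{ux}\sigma_j\in\R[z]^m$, and let $H=Q_{uu}$, a symmetric matrix. Applying $D_j$ and $\partial_j$ to the entries of $Q_u$, which lie in $\w$, we find
\begin{equation}\label{two}
\beta_j+H\,D_ju\equiv0,\qquad J\beta_j+Hv_j=0\ \text{ modulo }\w .
\end{equation}
By (\ref{ito}) and the first relation,
\[
0\equiv\Lambda Q\equiv\cL_0Q+\sum_j\Big(\beta_j\cdot D_ju+\frac12\,D_ju\cdot H\,D_ju\Big)
\equiv\cL_0Q+\frac12\sum_j\beta_j\cdot D_ju .
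\]
The two relations together give $J\beta_j\cdot D_ju\equiv-v_j\cdot H\,D_ju\equiv\beta_j\cdot v_j$. Therefore
\[
h_Q:=J\,\cL_0Q+\frac12\sum_j\beta_j\cdot v_j\equiv0 .
\]
This is a polynomial in $z$ of degree at most $2N^2e+2d\le Ce$.

Suppose that $h_Q\in\w$ for every $Q=Q_l$. In $\cF$, the second relation of (\ref{two}) gives
\[
0=\partial_j^2Q=Q_x\,\partial_j^2x+Q_{xx}[\sigma_j,\sigma_j]+\beta_j\cdot v_j/J .
\]
Hence $Q_x\big(f-\frac12\sum_j\partial_j^2x\big)=h_Q/J=0$. By (\ref{derivation}) there is a derivation $\partial_0$ of $\cF$ with $\partial_0x+\frac12\sum_j\partial_j^2x=f$. For any $G\in\w\cap\R[x]$ we then have, in $\cF$,
\[
\cL_jG=\partial_jG=0\quad(j\ge1),\qquad \cL_0G=\Big(\partial_0+\frac12\sum_j\partial_j^2\Big)G=0 .
\]
So $\w$ would be stable. Consequently some $h_Q$ is not in $\w$, and we take $h=h_Q$.
\end{proof}

\begin{lemma}\label{nonreal}
Let $\w$ be a minimal prime of an ideal generated in degree at most $e$, where $Ce\le E$. Suppose that $\nu(\w)\ge T>0$. If $\w$ is not real, there is $h\in\R[z]\setminus\w$ with $\deg h\le Ce$ and $\nu(h)\ge T/(2E^{N^2})$.
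\end{lemma}

\begin{proof}
The zero ideal is real, so $\w$ has height $c\ge1$. Take $P=(P_1,\dots,P_c)$ as in Proposition \ref{lowdegree}, and let $h\notin\w$ be a $c\times c$ minor of its Jacobian matrix. Then $\deg h\le N^2e$, and $\w$ is a minimal prime of $(P)$. We may assume that $\nu(h)<T/2$.

Let $\zeta=\tau(z)\in\kappa[[\epsilon]]^N$. The series $P_l(\zeta)$ have order at least $T>2\nu(h)$. Hensel's lemma, applied in the $c$ variables of the minor, gives $\zeta'\in\kappa[[\epsilon]]^N$ such that $P(\zeta')=0$ and $\zeta'-\zeta$ has order at least $T-\nu(h)>T/2$. In particular $h(\zeta')\ne0$.

The point $\zeta'$ is a zero of some minimal prime $\w'$ of $(P)$. Suppose that $\w'=\w$. The field $\kappa((\epsilon))$ is formally real, so by Tarski's transfer principle $\w$ has a zero in $\R^N$ at which $h\neq0$. Then $\w$ is real, contrary to the hypothesis. So $\w'\ne\w$.

Since $\zeta'$ is a zero of $\w'$ and $\zeta'-\zeta$ has order greater than $T/2$, we have $\nu(\w')\ge T/2$. The set $V(P)$ is a manifold wherever $h\ne0$, so $h$ vanishes on $V(\w)\cap V(\w')$. By Proposition \ref{algebra}(b,c), this intersection is the zero set of elements of $\w\cup\w'$ of degree at most $E^N$. Lemma \ref{radical} now gives $\nu(h)\ge T/(2E^{N^2})$.
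\end{proof}

The primes we shall meet need not be minimal primes of ideals generated in small degree. We therefore apply the two lemmas to a smaller prime that is.

\begin{proposition}\label{cut}
Suppose that no real stable prime contains the components of $g$. Let $\p\subset\R[z]$ be any prime with $\nu(\p)\ge T$, where $4\le T\le L$. Then there is $h\notin\p$ with
\[
\deg h\le E\qquad\text{and}\qquad \nu(h)\ge T/(2E^{N^2}).
\]
\end{proposition}

\begin{proof}
If some component of $g$ is not in $\p$, take it as $h$. Assume from now on that all of them are in $\p$.

For $0\le i\le N+1$, let $I_i$ be the ideal generated by the elements of $\p$ of degree at most $C^id$. Let $c_i$ be the least height of a prime lying between $I_i$ and $\p$. Then $0\le c_0\le\dots\le c_{N+1}\le N$, so $c_i=c_{i+1}$ for some $i\le N$.

Choose a prime $\w$ of height $c_{i+1}$ with $I_{i+1}\subset\w\subset\p$. It contains $I_i$ and has height $c_i$, so it is a minimal prime of $I_i$. It contains the components of $g$, so it is either not stable or not real. Moreover $\nu(\w)\ge\nu(\p)\ge T$.

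Apply Lemma \ref{unstable} or Lemma \ref{nonreal} with $e=C^id$. We get $h\notin\w$ of degree at most $C^{i+1}d\le E$ and of the required value. If $h$ were in $\p$, its degree would place it in $I_{i+1}\subset\w$. So $h\notin\p$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{nss}]
\emph{(c) implies (b).} Suppose that (b) fails. Put $T_i=E^{4N^2(N+1-i)}$ for $0\le i\le N$. Since $E\le(2Nd)^{2(N+1)}$, we have
\[
4\le T_i\le(2Nd)^{8N^2(N+1)^2}\le L .
\]
We construct primes $\p_i$ of height $i$ with $\deg V(\p_i)\le E^i$ and $\nu(\p_i)\ge T_i$, starting from $\p_0=(0)$.

Given $\p_i$ with $i\le N$, take $h$ from Proposition \ref{cut}. By Proposition \ref{algebra}(b), the set $V(\p_i,h)$ is defined by polynomials of degree at most $E^N$ and value at least $T_i/(2E^{N^2})$. By Lemma \ref{radical} it is not empty. So $\p_i$ is not maximal, and $i<N$.

The minimal primes of $(\p_i,h)$ have height $i+1$, and their degrees add up to at most $E^{i+1}\le E^N$. By Lemma \ref{radical}, one of them, $\p_{i+1}$, satisfies
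\[
\nu(\p_{i+1})\ge\frac{T_i}{2E^{N^2}\cdot E^{N^2}\cdot E^N}\ge\frac{T_i}{E^{4N^2}}=T_{i+1}.
\]
The construction thus reaches $i=N$, although we have just seen that it forces $i<N$. This contradiction proves (b).

\emph{(b) implies (a).} Let $\p$ be a real stable prime containing the components of $g$. Put $\q=\p\cap\R[x]$ and $i=\dim\R[x]/\q$. Let $B$ be the projection of $V(\p)\cap\R^N$ to $\R^n$. Since $\p$ is real, $\q$ is the vanishing ideal of the semialgebraic set $B$. So $\dim B=i$.

Choose $G_1,\dots,G_{n-i}\in\q$ with a maximal Jacobian minor $\Delta\notin\q$, taking $\Delta=1$ if $i=n$. The real points where all the $G_l$ vanish and $\Delta\ne0$ form an $i$-dimensional manifold $\Gamma$. It contains $B$ except for a subset of smaller dimension. By Proposition \ref{tame}, there is a $C^1$ map $\varphi$ on a nonempty open subset of $\Gamma$ whose graph lies in $V(\p)\cap\R^N\subset S$. All the $\cL_jG_l$ belong to $\p$, so $\varphi$ is a feedback by (\ref{tangent}). Proposition \ref{exist} gives a solution.

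\emph{(a) implies (c).} By Theorem \ref{structure}, some $M_i$ is nonempty. By Proposition \ref{tame}, it has a nonempty open subset $\Gamma$ which is a $C^\infty$ manifold and on which $\varphi=\varphi_i$ is $C^\infty$. For $j\ge1$, the vector fields $\xi_j=\sigma_j(\cdot,\varphi)$ are tangent to $\Gamma$. The normal component of $\xi_j(\xi_jx)$ is $\II(\xi_j,\xi_j)$, so
\[
\xi_0=f(\cdot,\varphi)-\frac12\sum_{j\ge1}\xi_j(\xi_jx)
\]
is tangent to $\Gamma$ too. There is a unique homomorphism $\cR\to C^\infty(\Gamma)$ that sends $(x,u)$ to $(x,\varphi)$ and turns each $D_j$ into $\xi_j$. It kills $\Sigma$, and hence $\Sigma^{[L]}$. Evaluation at a point of $\Gamma$ gives a real zero.
\end{proof}

By the real Nullstellensatz \cite[\S4.1]{BCR}, the theorem can be restated as a certificate.

\begin{corollary}
System (\ref{sys}) has no solution if and only if there is an identity
\[
1+\sum_l A_l^2=\sum_{P\in\Sigma}\ \sum_{|w|\le L}A_{P,w}\,D_wP
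\]
with $A_l,A_{P,w}\in\cR$ and $L=(2Nd)^{32N^4}$.
\end{corollary}

We have not tried to optimize the exponent $32N^4$. Exponential growth is unavoidable, as the following variant of an example in \cite{GKOS} shows.

\begin{example}
Take $n=k=1$, the equation $dX=dW$, and the constraints
\[
u_1=x^d,\quad u_2=u_1^d,\quad\dots,\quad u_m=u_{m-1}^d,\quad u_m^d=0 .
\]
They force $X=0$, so there is no solution. Map $\cR$ to $\R[x]$ by sending $u_l$ to $x^{d^l}$, $D_1$ to $d/dx$ and $D_0$ to $0$. The last constraint goes to $x^{d^N}$, and the other elements of $\Sigma$ go to zero. Evaluation at $x=0$ gives a real zero of $\Sigma^{[\ell]}$ for every $\ell<d^N$.
\end{example}

\section{Implicit systems and prescribed initial values}\label{general}

Circuit equations usually come in the implicit form
\begin{equation}\label{implicit}
A(X)\,dX=F(X)\,dt+\sum_{j=1}^kG_j(X)\,dW^j,\qquad X\in K .
\end{equation}
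Let $K\subset\R^n$ be definable, and let $A$, $F$ and $G_j$ be continuous and definable. The matrix $A$ may be rectangular and of variable rank. We accept as a solution any continuous semimartingale satisfying (\ref{implicit}) up to a positive stopping time. It may have singular components, such as local times, and martingale components orthogonal to $W$.

Associate with (\ref{implicit}) the following system of type (\ref{sysS}), with $k+n$ Brownian motions and algebraic variables $b,c_1,\dots,c_{k+n}\in\R^n$:
\begin{equation}\label{explicit}
\begin{gathered}
dX=b\,dt+\sum_{j=1}^{k+n}c_j\,dW^j,\qquad X\in K,\qquad A(X)b=F(X),\\
A(X)c_j=G_j(X)\quad(j\le k),\qquad A(X)c_j=0\quad(j>k).
\end{gathered}
\end{equation}

\begin{theorem}
Let $M$ be the set attached to (\ref{explicit}) by Theorem \ref{structure}. A solution of (\ref{implicit}) starts at every point of $M$, and every solution of (\ref{implicit}) stays in $\overline M$. In particular, (\ref{implicit}) is solvable if and only if (\ref{explicit}) is.
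\end{theorem}

\begin{proof}
The solutions of (\ref{explicit}) given by Proposition \ref{exist} solve (\ref{implicit}).

Conversely, let $X$ solve (\ref{implicit}). Write its martingale part as $\sum_{j\le k}\int c_j\,dW^j+Z$, with $Z$ orthogonal to $W$. Let $b$ be the density of the absolutely continuous part of its finite variation component. Let $c_{k+1},\dots,c_{k+n}$ be the columns of the square root of the corresponding density of $\langle Z\rangle$.

Comparing the finite variation parts in (\ref{implicit}) gives $Ab=F$ for almost all $t$. Taking brackets with $W^j$ gives $Ac_j=G_j$ for $j\le k$. It follows that $\int A\,dZ=0$, and so $Ac_j=0$ for $j>k$. Thus $X$ is compatible with (\ref{explicit}), and Theorem \ref{structure} applies.
\end{proof}

The extra Brownian motions cannot be omitted in general. The system $dX_2=X_1\,dX_1$, $dX_3=dt$, $X_1^2=2X_2+X_3$ has $k=0$. It is solvable, but it forces $X_1$ to have quadratic variation $t$.

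Finally, Theorem \ref{structure} leaves open which points of $\overline M\setminus M$ are consistent. No algorithm can decide this, even without noise. As in other undecidability results for differential equations \cite{DL}, the proof encodes Diophantine equations.

\begin{proposition}\label{undec}
It is undecidable whether the origin is consistent for a given system (\ref{sys}) with polynomial data over $\mathbb Q$.
\end{proposition}

\begin{proof}
Let $\Phi\in\mathbb Z[a_1,\dots,a_r]$ and put $a_0=1$. Take state variables $s,y_1,\dots,y_r\in\R$ and $p_0,\dots,p_r\in\C=\R^2$. Take algebraic variables $a_l,\eta_l\in\R$ for $1\le l\le r$ and $q_0,\dots,q_r\in\C$. Consider the system
\begin{gather*}
ds=dt,\qquad dy_l=a_l\,dt,\qquad dp_l=(1+\mathrm{i}a_l)\,q_l\,dt,\\
y_l=sa_l,\qquad p_l=sq_l,\qquad |q_l|^2=1,\\
|q_l-1|^2+\eta_l^2=a_l^2\,|q_0-1|^2\quad(l\ge1),\qquad \Phi(a_1,\dots,a_r)=0 .
\end{gather*}

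Along a path starting at the origin we have $s=t$ and $t\dot y_l=y_l$, so $a_l$ is constant for almost all $t$. Then $t\dot p_l=(1+\mathrm{i}a_l)p_l$, so $p_l/t=\gamma_l\,t^{\mathrm{i}a_l}$ with $|\gamma_l|=1$. By continuity,
\[
|\gamma_l\,t^{\mathrm{i}a_l}-1|\le|a_l|\,|\gamma_0\,t^{\mathrm{i}}-1|
\]
for all small $t>0$. The right-hand side vanishes at some small $t_0$ and at $e^{-2\pi}t_0$. Hence $e^{2\pi\mathrm{i}a_l}=1$, and $\Phi$ has an integer zero.

Conversely, an integer zero of $\Phi$ gives a solution with $q_l=t^{\mathrm{i}a_l}$, because $|q^a-1|\le|a|\,|q-1|$ when $|q|=1$ and $a\in\mathbb Z$. The result follows from Matiyasevich's theorem \cite{Mat}.
\end{proof}

\end{document}
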